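\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}

\title[A short proof of the bivariate rationality of maps]{A short proof of the rationality of the generating series of maps counted by vertices and faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bender, Canfield and Richmond proved in 1993 that the series counting rooted maps of a fixed genus by vertices and faces is a rational function of two series of trees. Albenque and Lepoutre later found a bijective proof. We give a short and self-contained proof.

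Two Gaussian integrations by parts show that the series of maps of all genera satisfies a cubic difference equation. The two series of trees form a critical point of the cubic. As a result, the series of genus $g$ is a polynomial in the derivatives of the series of smaller genus, and rationality follows by induction. The same equation gives the explicit form obtained by Arquès and Giorgetti.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the enumeration of maps, that is, of cellular embeddings of graphs in compact orientable surfaces (see Section~\ref{sub:maps} for our conventions). Tutte~\cite{Tut63} counted planar maps by their number of edges, and Walsh and Lehman~\cite{WL72} began the study of higher genus. Bender and Canfield~\cite{BC91} then showed that, in every genus, the series of rooted maps counted by edges is a rational function of the series $T=z+3T^2$.

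We consider the finer enumeration by vertices and faces. Let $\mathcal M_g$ be the set of rooted maps of genus $g$, and put
\[
M_g(x,y)=\sum_{\m\in\mathcal M_g}x^{|V(\m)|}y^{|F(\m)|}.
\]
By Euler's formula, the result of Bender and Canfield is the case $x=y=z$ of the following one.

\begin{theorem}[Arquès~\cite{Arq85,Arq87} for $g\leq 1$; Bender, Canfield and Richmond~\cite{BCR93}]\label{thm:main}
Let $(T_\bullet,T_\circ)$ be the only pair of power series in $x$ and $y$ without constant term such that
\begin{equation}\label{eq:trees}
T_\bullet=x+T_\bullet^2+2T_\bullet T_\circ,\qquad T_\circ=y+T_\circ^2+2T_\bullet T_\circ .
\end{equation}
For every $g\geq 0$, the series $M_g(x,y)$ belongs to $\QQ(T_\bullet,T_\circ)$.
\end{theorem}

The proofs that we know are of two kinds. Those of~\cite{BCR93,AG99} solve Tutte's equations for maps with any number of marked faces, with one catalytic variable for each of them. The topological recursion~\cite{Eyn16} is a general form of this method. The second kind is bijective. Albenque and Lepoutre~\cite{AL26} start from the blossoming bijection of~\cite{Lep19}, reroot and prune the resulting unicellular maps, and establish a symmetry of the series attached to each scheme. Do{\l}\k{e}ga and Lepoutre~\cite{DL22} adapted this approach to all surfaces.

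Catalytic variables can also be avoided by means of the KP hierarchy. The recursion on the genus obtained in this way by Carrell and Chapuy~\cite{CC15} involves an integration, which could create logarithms, and they take rationality as an input. For the enumeration by edges only, Kazarian and Zograf~\cite{KZ16} excluded the logarithms by an integrality argument.
\medskip

Our aim is to prove Theorem~\ref{thm:main} with no catalytic variable, no decomposition into schemes and no antiderivative. We gather all genera in the series
\[
M(x,y)=\sum_{g\geq 0}\eps^{2g}M_g(x,y)\in\QQ[[x,y,\eps]],
\]
and we deduce the theorem from one identity.

\begin{theorem}\label{thm:equation}
Set
\[
P=\frac{M(x,y+\eps)-M(x,y)}{\eps}\qquad\text{and}\qquad Q=\frac{M(x,y)-M(x-\eps,y)}{\eps}.
\]
Then
\begin{equation}\label{eq:main}
M=yP+xQ-PQ(1-P-Q).
\end{equation}
\end{theorem}

The link between the two theorems is that~\eqref{eq:trees} is the system for a critical point of the right-hand side of~\eqref{eq:main}, seen as a polynomial in $P$ and $Q$. The expansion of~\eqref{eq:main} around $(T_\bullet,T_\circ)$ therefore has no linear term, and it expresses $M_g$ as a polynomial in the derivatives of $M_0,\dots,M_{g-1}$. This proof is algebraic: unlike that of~\cite{AL26}, it does not decompose a map into trees.

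Our tools are classical, and we prove all that we use. Counting maps with Gaussian integrals and orthogonal polynomials, and then expanding a difference equation genus by genus, is the method of Bessis, Itzykson and Zuber~\cite{BIZ80}. Equation~\eqref{eq:main} itself is implicit in the theory of the fourth Painlevé equation. Up to normalization, its right-hand side is Okamoto's Hamiltonian~\cite{Oka86}, whose increments under shifts of the parameters are the canonical coordinates. Forrester and Witte~\cite{FW01} showed that the Gaussian average used below is a $\tau$-function of this system, and Chen and Feigin~\cite{CF06} studied it with orthogonal polynomials. None of this theory is needed here. Our contribution is a direct derivation of~\eqref{eq:main} for maps, together with the observation that it implies Theorem~\ref{thm:main}, which we have not seen elsewhere.
\medskip

The same equation also yields the precise form of the rational function.

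\begin{theorem}[\cite{BCR93,AG99}]\label{thm:form}
For every $g\geq1$, there is a symmetric polynomial $U_g$ over $\ZZ$, of total degree at most $6g-6$, such that
\[
M_g(x,y)=\frac{T_\bullet T_\circ(1-T_\bullet-T_\circ)\,U_g(T_\bullet,T_\circ)}{\big((1-2T_\bullet-2T_\circ)^2-4T_\bullet T_\circ\big)^{5g-3}}.
\]
\end{theorem}

\textbf{Organization of the article:}
Section~\ref{sec:def} writes $M$ as a Gaussian average. Theorem~\ref{thm:equation} is proved in Section~\ref{sec:equation} and Theorem~\ref{thm:main} in Section~\ref{sec:rationality}, where the main argument ends. Section~\ref{sec:refined} treats two known refinements: Theorem~\ref{thm:form}, and the mirror identity for schemes of~\cite{AL26}, of which we also give a short proof.

\section{Notations, definitions and Gaussian averages}\label{sec:def}

\subsection{Maps}\label{sub:maps}
We use the usual combinatorial description: a \emph{map} is a finite connected graph, with loops and multiple edges allowed, together with a cyclic order on the half-edges at each vertex. The vertices, edges and faces of a map $\m$ of genus $g$ satisfy Euler's formula
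\begin{equation}\label{eq:euler}
|V(\m)|+|F(\m)|+2g=|E(\m)|+2 .
\end{equation}
A \emph{rooted} map has a distinguished corner, and it has no non-trivial automorphism. The map with one vertex and no edge has one face and one corner, and contributes $xy$ to $M_0$. This convention does not affect Theorem~\ref{thm:main}, since $x$ and $y$ are polynomials in $T_\bullet$ and $T_\circ$.

\subsection{Gaussian averages}
Let $\lambda,\lambda_1,\lambda_2,\dots$ be independent centered Gaussian variables of variance $\eps$. The expectation $\EE$ of a monomial of degree $k$ is zero if $k$ is odd, and an integer multiple of $\eps^{k/2}$ otherwise. We may therefore apply $\EE$ term by term to a formal power series $f$ in $\eps$ and in finitely many of these variables. The result lies in $\QQ[[\eps]]$, and integration by parts reads
\begin{equation}\label{eq:ipp}
\EE[\lambda_i f]=\eps\,\EE[\partial f/\partial\lambda_i].
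\end{equation}
For an integer $n\geq 1$, we set
\[
s_k=\sum_{i=1}^n\lambda_i^k,\qquad V_n=\prod_{1\leq i<j\leq n}(\lambda_j-\lambda_i),\qquad \langle f\rangle=\frac{\EE[fV_n^2]}{\EE[V_n^2]}.
\]
As $V_n$ is homogeneous, $\langle f\rangle$ is an element of $\QQ[[\eps]]$ with the same constant term as $f$. The following lemma is standard (see~\cite{BIZ80} or~\cite[Chapter~3]{LZ04}).

\begin{lemma}\label{lem:wick}
Take $r$ vertices carrying $k_1,\dots,k_r\geq 0$ labeled and cyclically ordered half-edges. Each perfect matching of the half-edges produces a disjoint union of maps, to which we give a weight $\eps$ per edge and $n$ per face. The total weight of all matchings is $\langle s_{k_1}\cdots s_{k_r}\rangle$.
\end{lemma}

\begin{proof}
For $k\geq 0$, we have
\[
\sum_i\frac{\partial}{\partial\lambda_i}\big(\lambda_i^kV_n^2\big)
=\Big(\sum_i k\lambda_i^{k-1}+\sum_{i\neq j}\frac{\lambda_i^k-\lambda_j^k}{\lambda_i-\lambda_j}\Big)V_n^2
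=\sum_{l+l'=k-1}s_ls_{l'}\,V_n^2 .
\]
Applying~\eqref{eq:ipp} to $\lambda_i^kV_n^2\prod_js_{k_j}$ and summing over $i$ thus gives
\[
\Big\langle s_{k+1}\prod_j s_{k_j}\Big\rangle
=\eps\sum_{l+l'=k-1}\Big\langle s_ls_{l'}\prod_js_{k_j}\Big\rangle
+\eps\sum_{j:\,k_j>0} k_j\Big\langle s_{k+k_j-1}\prod_{j'\neq j}s_{k_{j'}}\Big\rangle .
\]
The total weights of matchings obey the same relation. To see this, fix a half-edge at a vertex of degree $k+1$, and contract the edge that contains it; this is dual to Tutte's deletion of the root edge. If the edge is a loop, the vertex splits into two vertices, which carry the $l$ and $l'$ half-edges lying on the two sides of the loop. If it ends at one of the $k_j$ half-edges of another vertex, the two vertices merge into a vertex of degree $k+k_j-1$. In both cases the number of faces is unchanged.

When there is no half-edge, both quantities equal $n^r$. We conclude by induction on the number of half-edges.
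\end{proof}

\subsection{Rooted maps as a Gaussian average}

\begin{lemma}\label{lem:rooted}
Let $m\geq 0$ and $n\geq 1$ be integers, and let $w_n=\prod_{i=1}^n(1-\lambda_i)^{-m}$. Then
\[
\frac{\langle s_1w_n\rangle}{\langle w_n\rangle}=\frac{M(m\eps,n\eps)}{\eps}.
\]
\end{lemma}

\begin{proof}
The series $w_n=\exp\big(m\sum_{k\geq1}s_k/k\big)$ is the exponential generating series of sets of cycles of labeled half-edges, a cycle of length $k$ having weight $ms_k$. By Lemma~\ref{lem:wick}, $\langle w_n\rangle$ is the exponential generating series of disjoint unions of maps with labeled half-edges and no isolated vertex, with weights $m$, $n$ and $\eps$ per vertex, face and edge. The average $\langle s_1w_n\rangle$ counts the same objects with one extra vertex of degree one, which has no weight and whose half-edge has no label.

Dividing by $\langle w_n\rangle$ leaves only the component of the extra vertex. Erasing this vertex and its edge, and marking the corner where the edge was attached, is a bijection from these components, without their labels, to rooted maps. It preserves the number of faces. Since rooted maps have no automorphism, the number of labelings cancels the factorial of the exponential series. The quotient is therefore the sum of $m^{|V(\m)|}n^{|F(\m)|}\eps^{|E(\m)|+1}$ over all rooted maps, and the result follows from~\eqref{eq:euler}.
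\end{proof}

\section{A difference equation for maps of all genera}\label{sec:equation}

\subsection{Orthogonal polynomials}
For a polynomial $f(\lambda)$ with coefficients in $\QQ[[\eps]]$, set $L_m(f)=\EE[f(\lambda)(1-\lambda)^{-m}]$. Following Heine (see~\cite[Section~2.2]{Sze75}), we consider the polynomial
\begin{equation}\label{eq:heine}
\Pi_{m,n}(\lambda)=\frac{\big\langle w_n\prod_{i=1}^n(\lambda-\lambda_i)\big\rangle}{\langle w_n\rangle}
=\lambda^n-\frac{M(m\eps,n\eps)}{\eps}\,\lambda^{n-1}+\cdots,
\end{equation}
where the average is taken over $\lambda_1,\dots,\lambda_n$ only. The second equality is Lemma~\ref{lem:rooted}. Throughout this section, dots stand for terms of lower degree in $\lambda$.

\begin{lemma}\label{lem:heine}
There is a non-zero series $\kappa_{m,n}\in\QQ[[\eps]]$ such that $L_m(\Pi_{m,n}f)=\kappa_{m,n}\,[\lambda^n]f$ for every polynomial $f$ of degree at most $n$.
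\end{lemma}

\begin{proof}
With $\lambda_{n+1}=\lambda$, we have $V_n\prod_{i\leq n}(\lambda-\lambda_i)=V_{n+1}$, so that
\[
\EE[w_nV_n^2]\cdot L_m(\Pi_{m,n}\lambda^k)=\EE\big[w_{n+1}V_{n+1}\cdot V_n\lambda_{n+1}^k\big].
\]
Since $w_{n+1}V_{n+1}$ is antisymmetric, we may replace $V_n\lambda_{n+1}^k$ by its signed average over all permutations of the variables, which is $\frac1{n+1}\det(1,\lambda_i,\dots,\lambda_i^{n-1},\lambda_i^k)_{i\leq n+1}$. The right-hand side is thus zero for $k<n$, and equals $\frac{1}{n+1}\EE[w_{n+1}V_{n+1}^2]\neq 0$ for $k=n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equation}}
It is enough to prove~\eqref{eq:main} for $x=m\eps$ and $y=n\eps$, where $m$ and $n$ are arbitrary positive integers. Indeed, each homogeneous component of the difference of the two sides is then a polynomial in $(x,y,\eps)$ that vanishes at all the points $(m,n,1)$, hence is zero.

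We make this substitution, and write $L=L_m$, $u=1-\lambda$ and $\mu=M/\eps$. By~\eqref{eq:heine},
\begin{align*}
A&:=\Pi_{m,n+1}=\lambda^{n+1}-(\mu+P)\lambda^n+\cdots,\\
B&:=\Pi_{m,n}=\lambda^n-\mu\lambda^{n-1}+\cdots,\\
C&:=\Pi_{m-1,n}=\lambda^n-(\mu-Q)\lambda^{n-1}+\cdots.
\end{align*}
Since $L_{m-1}(f)=L(uf)$, Lemma~\ref{lem:heine} provides non-zero series $\alpha$, $\beta$ and $\gamma$ such that
\begin{equation}\label{eq:rules}
L(A\cdot f)=\alpha\,[\lambda^{n+1}]f,\qquad L(B\cdot f)=\beta\,[\lambda^n]f,\qquad L(uC\cdot f)=\gamma\,[\lambda^n]f,
\end{equation}
for $\deg f\leq n+1$ in the first rule and $\deg f\leq n$ in the other two. Moreover, \eqref{eq:ipp} applied to $fu^{1-m}$ gives, for every polynomial $f$,
\begin{equation}\label{eq:ippL}
L(\lambda uf)=\eps L(uf')+(x-\eps)L(f).
\end{equation}
We derive three linear relations between $\alpha$, $\beta$ and $\gamma$. Each value of $L$ below is read from~\eqref{eq:rules}.
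\smallskip

First, $A+uC=(1-P-Q)\lambda^n+\cdots$. Multiplying by $B$ and applying $L$, we get
\begin{equation}\label{eq:r1}
\gamma=(1-P-Q)\beta .
\end{equation}

Second, take $f=BC$ in~\eqref{eq:ippL}. As $\lambda B-A=P\lambda^n+\cdots$, the left-hand side is
\[
L\big(uC\cdot(\lambda B-A)\big)+L(A\cdot uC)=P\gamma-\alpha .
\]
On the right-hand side, $L(uC\cdot B')=0$, $L(B\cdot uC')=-n\beta$ and $L(B\cdot C)=\beta$. Hence
\begin{equation}\label{eq:r2}
P\gamma-\alpha=(x-y-\eps)\beta .
\end{equation}

Third, take $f=AG$ in~\eqref{eq:ippL}, where $G=C-B=Q\lambda^{n-1}+\cdots$. The left-hand side is $L(A\cdot\lambda uG)=-Q\alpha$. As $L(A\cdot G)=L(A\cdot uG')=0$, the right-hand side is $\eps L(uA'G)$. To compute it, put
\[
K=A'-(n+1)C=\big(\mu-nP-(n+1)Q\big)\lambda^{n-1}+\cdots .
\]
Then $uA'G=uC\cdot\big((n+1)G+K\big)-B\cdot uK$, and $L$ vanishes on the first term. Hence
\begin{equation}\label{eq:r3}
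-Q\alpha=\big(M-yP-(y+\eps)Q\big)\beta .
\end{equation}

Finally, multiply~\eqref{eq:r2} by $Q$, substitute~\eqref{eq:r1} and~\eqref{eq:r3}, and divide by $\beta$. This gives
\[
PQ(1-P-Q)+M-yP-(y+\eps)Q=(x-y-\eps)Q,
\]
which is~\eqref{eq:main}. \qed

\section{Rationality: proof of Theorem~\ref{thm:main}}\label{sec:rationality}

Equation~\eqref{eq:main} reads $M=H(P,Q)$, where $H(p,q)=yp+xq-pq(1-p-q)$. The partial derivatives of $H$ are
\begin{equation}\label{eq:gradient}
H_q=x+p^2+2pq-p\qquad\text{and}\qquad H_p=y+q^2+2pq-q .
\end{equation}

\subsection{The planar case}
Put $a=\partial_yM_0$ and $b=\partial_xM_0$. At $\eps=0$, equation~\eqref{eq:main} becomes $M_0=H(a,b)$. Differentiating it with respect to $x$ and to $y$, we find
\[
H_p(a,b)\,\partial_xa+H_q(a,b)\,\partial_xb=0,\qquad H_p(a,b)\,\partial_ya+H_q(a,b)\,\partial_yb=0 .
\]
The term of lowest degree in $M_0$ is $xy$, so $(a,b)=(x,y)$ up to terms of degree at least two. The Jacobian matrix of $(a,b)$ is thus invertible, and $H_p(a,b)=H_q(a,b)=0$. By~\eqref{eq:gradient}, this is the system~\eqref{eq:trees}. Hence
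\[
a=T_\bullet,\qquad b=T_\circ,\qquad x=a(1-a-2b),\qquad y=b(1-2a-b),
\]
and $M_0=H(a,b)=ab(1-2a-2b)$.

\subsection{The case of positive genus}\label{sub:induction}
Set $d=1-2a-2b$ and $\Delta=d^2-4ab$. By the chain rule,
\begin{equation}\label{eq:chain}
\partial_a=d\,\partial_x-2b\,\partial_y,\qquad \partial_b=d\,\partial_y-2a\,\partial_x,
\end{equation}
and therefore
\begin{equation}\label{eq:inverse}
\partial_x=\Delta^{-1}(d\,\partial_a+2b\,\partial_b),\qquad \partial_y=\Delta^{-1}(2a\,\partial_a+d\,\partial_b).
\end{equation}
The subring $\cK=\QQ[a,b,\Delta^{-1}]$ of $\QQ[[x,y]]$ is thus stable under $\partial_x$ and $\partial_y$, and it contains $M_0$.

Write $P=a+p$ and $Q=b+q$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
p=\sum_{h,j}\eps^{2h+j-1}\,\frac{\partial_y^jM_h}{j!},\qquad
q=\sum_{h,j}(-\eps)^{2h+j-1}\,\frac{\partial_x^jM_h}{j!},
\end{equation}
where the sums run over $h\geq 0$ and $j\geq 1$ with $(h,j)\neq(0,1)$. In particular, $p$ and $q$ are divisible by $\eps$. Since $(a,b)$ is a critical point of $H$, the equation $M=H(a+p,b+q)$ reads
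\begin{equation}\label{eq:recursion}
\sum_{g\geq1}\eps^{2g}M_g=bp^2+aq^2-d\,pq+p^2q+pq^2 .
\end{equation}
Every term on the right has at least two factors $p$ or $q$. The coefficient of $\eps^{2g}$ thus involves only the terms of~\eqref{eq:taylor} with $2h+j-1<2g$, and these have $h<g$. So $M_g$ is a polynomial in $a$, $b$ and the derivatives of $M_0,\dots,M_{g-1}$. By induction, $M_g\in\cK\subset\QQ(T_\bullet,T_\circ)$ for every $g$, which proves Theorem~\ref{thm:main}. \qed

\begin{example*}
By~\eqref{eq:inverse}, the coefficients of $\eps$ in $p$ and $q$ are $\frac12\partial_ya=a/\Delta$ and $-\frac12\partial_xb=-b/\Delta$. We recover from~\eqref{eq:recursion} the formula of Arquès~\cite{Arq87} for the torus:
\[
M_1=\frac{a^2b+ab^2+abd}{\Delta^2}=\frac{ab(1-a-b)}{\Delta^2}=xy+10x^2y+10xy^2+\cdots .
\]
\end{example*}

\section{Refined rationality statements}\label{sec:refined}

The two parts of this section are independent of each other, and neither is needed for Theorem~\ref{thm:main}.

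\subsection{The explicit form: proof of Theorem~\ref{thm:form}}
Since $\ZZ[[x,y]]=\ZZ[[a,b]]$, we may treat $a$ and $b$ as independent variables. We say that $f\in\cK$ has \emph{order} at most $k$ if $\Delta^kf\in\QQ[a,b]$. The \emph{degree} of $f$ is the total degree of its numerator minus that of its denominator. By~\eqref{eq:inverse}, each of $\partial_x$ and $\partial_y$ raises the order by at most $2$ and lowers the degree by at least $2$.

By~\eqref{eq:recursion}, $M_g$ is a sum of terms of the following shape: a polynomial of degree at most $3-r$, with $r\in\{2,3\}$, times a product of $r$ factors. The $i$-th factor is a $j_i$-th derivative of $M_{h_i}$, with $(h_i,j_i)$ as in~\eqref{eq:taylor}, and
\begin{equation}\label{eq:constraint}
\sum_{i=1}^r(2h_i+j_i-1)=2g .
\end{equation}

\subsubsection{Degree}
We claim that $\deg M_g\leq 3-4g$. This holds for $g=0$. By induction and~\eqref{eq:constraint}, each term of $M_g$ has degree at most $3-r+\sum_i(3-4h_i-2j_i)=3-4g$.

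\subsubsection{Denominator}
We claim that $M_g$ has order at most $5g-3$ for $g\geq1$. By induction, the $i$-th factor of a term has order at most $5h_i+2j_i-3$. This is also true when $h_i=0$, because then $j_i\geq2$, and the second derivatives of $M_0$ have order at most $1$. By~\eqref{eq:constraint}, the term has order at most
\[
\sum_i(5h_i+2j_i-3)=5g-\frac12\sum_i(j_i+1).
\]
This integer is at most $5g-3$, unless $r=2$ and $j_1=j_2=1$. By~\eqref{eq:chain}, the exceptional terms add up to
\[
\sum_{h,h'}\big(b\,\partial_yM_h\,\partial_yM_{h'}+a\,\partial_xM_h\,\partial_xM_{h'}-d\,\partial_yM_h\,\partial_xM_{h'}\big)
=-\frac12\sum_{h,h'}\big(\partial_yM_h\,\partial_aM_{h'}+\partial_xM_h\,\partial_bM_{h'}\big),
\]
where $h,h'\geq1$ and $h+h'=g$. As $\partial_a$ and $\partial_b$ raise the order by at most $1$, this sum has order at most $(5h-1)+(5h'-2)=5g-3$.

\subsubsection{A cyclic symmetry}
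Put $c=1-a-b$, so that
\[
x=a(c-b),\qquad y=b(c-a),\qquad \Delta=a^2+b^2+c^2-2ab-2bc-2ca .
\]
Let $\theta$ be the automorphism of $\cK$ that maps $(a,b,c)$ to $(b,c,a)$. We show that $\theta M_g=M_g$ for $g\geq 1$. This reflects the cyclic symmetry of the fourth Painlevé equation~\cite{Oka86,NY99}.

We have $\theta x=-y$ and $\theta y=x-y$. It follows that $\theta\partial_y=\partial_x\theta$ and $\theta\partial_x=-(\partial_x+\partial_y)\theta$, as one checks on $x$ and $y$. The shifts $X=e^{\eps\partial_x}$ and $Y=e^{\eps\partial_y}$ are automorphisms of $\cK[[\eps]]$, and they satisfy $\theta Y=X\theta$ and $\theta X^{-1}=XY\theta$. Let $\widetilde M=\theta M+y$, and let $\widetilde P$ and $\widetilde Q$ be its difference quotients, defined as in Theorem~\ref{thm:equation}. The automorphism $X^{-1}\theta$ acts by
\[
YM\mapsto\widetilde M-y,\qquad M\mapsto X^{-1}\widetilde M-y,\qquad X^{-1}M\mapsto Y\widetilde M-y-\eps .
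\]
So it maps $P$ to $\widetilde Q$ and $Q$ to $1-\widetilde P-\widetilde Q$, and it turns~\eqref{eq:main} into
\[
\widetilde M-\eps\widetilde Q-y=(x-\eps-y)\widetilde Q-y(1-\widetilde P-\widetilde Q)-\widetilde P\widetilde Q(1-\widetilde P-\widetilde Q).
\]
This simplifies to $\widetilde M=H(\widetilde P,\widetilde Q)$. Moreover, $\theta M_0+y=bc(2a-1)+b(c-a)=M_0$. The computation of Section~\ref{sub:induction} shows that~\eqref{eq:main} has only one solution in $\cK[[\eps^2]]$ that equals $M_0$ at $\eps=0$. Hence $\widetilde M=M$, as claimed.

\subsubsection{Conclusion}
For $g\geq 1$, we have shown that $\Delta^{5g-3}M_g$ is a $\theta$-invariant polynomial of degree at most $6g-3$. It is divisible by $a$, because $M_g$ is divisible by $x$. By invariance, it is equal to $abc\,U_g(a,b)$ for a polynomial $U_g$ of degree at most $6g-6$. The coefficients of $U_g$ are integers, since $M_g\in\ZZ[[a,b]]$ and $c$ is invertible in this ring. Finally, $U_g$ is symmetric because duality gives $M_g(x,y)=M_g(y,x)$. \qed

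\subsection{The mirror identity for schemes}
The bijective proof of~\cite{AL26} rests on a refined statement, given in Section~5.3 of that paper, about the blossoming cores that share a scheme and a height order. We recall the series involved, keeping only the data that matter.

A \emph{scheme} $\s$ is a unicellular map, so it is a connected graph with $N$ vertices and $N-1+2g$ edges. It has a root vertex, its edges are oriented, and each half-edge has a \emph{shift} in $\{0,1\}$. It is given with a \emph{consistent naming}, that is, a bijection $\nu:V(\s)\to\{1,\dots,N\}$ such that $\nu(v)<\nu(v')$ whenever an edge has shift $0$ at $v$ and shift $1$ at $v'$.

A \emph{height function} is a function $\eta:V(\s)\to\ZZ$ that vanishes at the root. Its \emph{order} is the list of the vertices sorted lexicographically by $(\eta(v),\nu(v))$. The \emph{label} of a half-edge is its shift plus the height of its vertex, and we write $e^-$ and $e^+$ for the labels at the tail and at the head of an edge $e$.

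A core is obtained by replacing each edge $e$ by a branch, along which the labels form a walk from $e^-$ to $e^+$ with steps in $\{-1,0,1\}$. Let $t_k$ be $t_\bullet$ for even $k$ and $t_\circ$ for odd $k$. Counting black and white leaves gives the weight $t_k$ to a step $\pm1$ from height $k$, and the weight $2(t_\bullet+t_\circ)$ to a step $0$. Let $W^{i\to j}$ be the series of such walks from $i$ to $j$. The series of cores with order $\pi=(\pi_1,\dots,\pi_N)$ is
\[
R^\pi_\s=\sum_{\eta\text{ of order }\pi}\sigma(\eta)\prod_{e\in E(\s)}W^{e^-\to e^+}.
\]
Here $\sigma(\eta)$ is the weight of the stems at the vertices of $\s$. It is a monomial in $t_\bullet$ and $t_\circ$ that depends only on $\eta$ modulo $2$.

Let $D_k$ be the series of walks started from $k$ and stopped at their first visit to $k-1$ or, equivalently by reflection, to $k+1$. We denote it by $D_\bullet$ for even $k$ and by $D_\circ$ for odd $k$. Finally, let $\overline\pi$ be the reverse of the list $\pi$.

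\begin{theorem}\label{thm:mirror}
Each $R_\s^\pi$ is a rational function of $D_\bullet$ and $D_\circ$, and
\[
R_\s^{\overline\pi}(D_\bullet,D_\circ)=R_\s^\pi(1/D_\circ,1/D_\bullet).
\]
Moreover, $\sum_\pi R^\pi_\s$ is a rational function of $t_\bullet$ and $t_\circ$.
\end{theorem}

The statement of~\cite{AL26} follows by symmetrizing in $\bullet$ and $\circ$. The first paragraph of the proof redoes computations of~\cite{AL26}. The rest replaces the induction of that paper by a sum of geometric series, which is the simplest case of Stanley's reciprocity for cones~\cite{Sta74}.

\begin{proof}
Decomposing walks at their first step gives
\[
D_k=t_k+2(t_\bullet+t_\circ)D_k+t_kD_\bullet D_\circ,\qquad 1/W^{k\to k}=1-2(t_\bullet+t_\circ)-2t_kD_{k+1}.
\]
With $S=1+2D_\bullet+2D_\circ+D_\bullet D_\circ$, it follows that $t_k=D_k/S$, and that $W^{k\to k}$ equals $W_0:=S/(1-D_\bullet D_\circ)$ for all $k$. Let $\iota$ be the involution of $\QQ(D_\bullet,D_\circ)$ that maps $D_k$ to $1/D_{k+1}$. It fixes $t_\bullet$ and $t_\circ$, and $\iota W_0=-W_0$. Define $(\omega_k)_{k\in\ZZ}$ by $\omega_0=1$ and $\omega_{k+1}=D_k\omega_k$. Cutting a walk at its first visits to the heights between $i$ and $j$ gives
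\begin{equation}\label{eq:walks}
W^{i\to j}=W_0\cdot\omega_j/\omega_i\quad\text{if }i\leq j,\qquad W^{i\to j}=W_0\cdot\iota(\omega_j/\omega_i)\quad\text{if }i\geq j .
\end{equation}

Fix $\pi$, and encode an arbitrary height function by the vector $I\in\ZZ^{N-1}$ of its gaps $I_k=\eta(\pi_{k+1})-\eta(\pi_k)$. Let $\delta_k$ be $1$ if $\nu(\pi_k)>\nu(\pi_{k+1})$ and $0$ otherwise. Then $\eta$ has order $\pi$ if and only if $I_k\geq\delta_k$ for all $k$, and order $\overline\pi$ if and only if $I_k<\delta_k$ for all $k$.

Let $\Phi(I)$ be the product of $\sigma(\eta)$ and of one factor per edge $e$. This factor is $\omega_{e^+}/\omega_{e^-}$ if the tail of $e$ precedes its head in $\pi$, and $\iota(\omega_{e^+}/\omega_{e^-})$ otherwise. Since $\nu$ is consistent, the end of an edge that comes first in the order of $\eta$ has a label at most that of the other end, and the two labels of a loop are equal. So~\eqref{eq:walks} gives
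\[
R_\s^\pi=W_0^{|E(\s)|}\sum_{I:\,I_k\geq\delta_k\ \forall k}\Phi(I),\qquad
R_\s^{\overline\pi}=W_0^{|E(\s)|}\sum_{I:\,I_k<\delta_k\ \forall k}\iota\Phi(I).
\]
Adding $2$ to $I_k$ multiplies $\Phi(I)$ by $\xi_k=(D_\bullet D_\circ)^{C_k}$, where $C_k\geq 1$ is the number of edges between $\{\pi_1,\dots,\pi_k\}$ and the other vertices. Note that $\iota\xi_k=1/\xi_k$. Let $\Phi_0$ be the finite sum of the $\Phi(I)$ over $I\in\prod_k\{\delta_k,\delta_k+1\}$. Summing the geometric series, we obtain
\[
R_\s^\pi=W_0^{|E(\s)|}\,\Phi_0\prod_{k=1}^{N-1}\frac1{1-\xi_k},\qquad
R_\s^{\overline\pi}=W_0^{|E(\s)|}\,(\iota\Phi_0)\prod_{k=1}^{N-1}\frac{\xi_k}{1-\xi_k}.
\]
Both are rational, and $\iota R_\s^\pi=(-1)^{|E(\s)|+N-1}R_\s^{\overline\pi}=R_\s^{\overline\pi}$.

In particular, $\sum_\pi R_\s^\pi$ is fixed by $\iota$. Now $D_\circ=t_\circ D_\bullet/t_\bullet$, so the equation for $D_\bullet$ is quadratic over $\QQ(t_\bullet,t_\circ)$, and $\QQ(D_\bullet,D_\circ)$ has degree at most $2$ over this field. As $\iota$ is not the identity, its fixed field is exactly $\QQ(t_\bullet,t_\circ)$.
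\end{proof}

\end{document}
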